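# Three shadow observables determine a noncommutative geometry inspired black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, the shadow of the rotating black hole with a Gaussian smeared mass is studied analytically for every spin $a$, inclination $i$ and noncommutative parameter $\vartheta$ that allow a horizon. The shadow is shown to be an intersection of discs centred on its symmetry axis. At fixed $a$ and $i$ it shrinks strictly with $\vartheta$, and for $a\sin i\neq0$ its distortion increases strictly. The main result removes the need to know $a$ and $i$: two noncircular shadows of equal mass with the same top, bottom and right points are strictly nested in the order of $\vartheta$. Hence the radius, the height and the distortion determine $(a,i,\vartheta)$ uniquely, and no Kerr black hole of that mass reproduces all three when $\vartheta>0$.

## 1 Introduction

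A minimal length is one of the proposed cures for the singularities of general relativity. In the models inspired by noncommutative geometry, it enters through a Gaussian source of width $\sqrt\vartheta$. The static solution was found in Ref. [1] and the rotating one in Ref. [2]. The latter belongs to the Gürses–Gürsey class [3], in which the Kerr mass becomes a function of the radius.

Such a modification affects the shadow [4]. Hioki and Maeda described the shadow by a radius $R_s$ and a distortion $\delta_s$ [5]. Tsukamoto, Li and Bambi added a second distortion $\epsilon$ to separate the spin from a deformation parameter [6].

Wei, Cheng, Zhong and Zhou applied these observables to the smeared black hole [7]. For sampled parameters, they found that the shadow becomes smaller and more distorted as $\vartheta$ grows. They also suggested that three observables should fix $(a,i,\vartheta)$. Their comparison with Kerr keeps $a$ and $i$ fixed, so it leaves open whether another spin and inclination could absorb the effect.

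Later work added charge [8], gave the contour for any mass function [9], and estimated parameters graphically from the area and oblateness [10]. Analytic uniqueness results concern algebraic metrics and use a whole curve. Mars, Paganini and Oancea studied continuous degeneracies of Kerr–Newman–(anti-)de Sitter shadows [11]. Hioki and Miyamoto treated the Kerr–Newman contour [12]. Most recently, Hioki proved that an arc determines the spin and inclination of a subextremal Kerr black hole of known mass [13]. Different metrics can also cast identical shadows [14].

The purpose of this paper is to prove a global uniqueness theorem for the transcendental Gaussian model from only three numbers. They are $R_s$, $\delta_s$ and the half-height $\beta_t$, all read from the four extreme points of the shadow. The position of the black hole on the sky is not needed. We also prove the trends seen in Ref. [7] over the entire parameter space.

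Sec. 2 sets up the metric and the null geodesics. In Sec. 3, the effective potential is converted into a family of discs. The results are derived in Sec. 4 and discussed in Sec. 5. The Appendix proves the inequalities on which they rest. We use geometric units, with $a\ge0$ and $0\le i\le\pi/2$.

## 2 Null geodesics and horizon of the smeared black hole

The metric is [2]
$$ds^2=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\rho^2}\big[(r^2+a^2)d\phi-a\,dt\big]^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2,$$
where $\rho^2=r^2+a^2\cos^2\theta$ and
$$\Delta=r^2-2Mr\,m(r)+a^2,\qquad m=\frac{2}{\sqrt\pi}\,\gamma\Big(\frac32,\frac{r^2}{4\vartheta}\Big).$$
Kerr is included as $\vartheta=0$, $m=1$. With a prime for $d/dr$, define
$$j=\frac{r^2}{2\vartheta},\quad k=rm'=\sqrt{\tfrac2\pi}\,j^{3/2}e^{-j/2},\quad u=m+k,\quad A=u+(j-4)k,\quad f=\frac{r^2k}{u}.$$
Then $rk'=(3-j)k$ and $ru'=(4-j)k$, so $u$ decreases to $1$ for $j>4$. The ratio
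$$\frac mk=\frac13\sum_{n\ge0}\frac{(j/2)^n}{(5/2)_n}\tag{2.1}$$
increases with $j$, and the sum equals $2.9953$ at $j=4.562$. Thus $m=k$ at a single radius $r_*$, where $j_*>4.562$. The function $m/r$ is largest there, which gives
$$\frac{2m}{r}\le\frac{2k(r_*)}{r_*}<\frac1{1.9\sqrt\vartheta}.\tag{2.2}$$

Next, introduce
$$p=\frac{Mu}{r},\qquad G=Mr(m-k).$$
They satisfy
$$\Delta=(1-p)r^2+a^2-G,\qquad \frac{d\Delta}{d(r^2)}=1-p,\qquad p'=-\frac{MA}{r^2},\qquad G'=MA .$$

At the outer horizon $r_+$ we have $p\le1$. Hence $G\ge0$ there, and $r_+\ge r_*$. Also $2Mm/r\ge1$ at $r_+$, so $p(r_*)\ge1$. There is therefore a unique $r_0\in[r_*,r_+]$ with $p=1$, and $r_0=Mu\ge M$.

On $r\ge r_0$, the variable $p\in(0,1]$ is a decreasing coordinate, and $\Delta$ is an increasing convex function of $r^2$. We regard $G$ as a function of $p$. A horizon exists exactly when $r_0$ exists and $a^2\le G(1)$, with equality for an extremal black hole. Moreover,
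$$G(p)=\max_{r\ge r_0}\,(2Mrm-pr^2)\le\frac{M^2}{p},\qquad \frac{\partial G}{\partial\ln\vartheta}\Big|_p=-pf<0,\tag{2.3}$$
and $G\to M^2/p$ as $\vartheta\to0$.

The null geodesics separate [7, 9]. For a photon of unit energy with constants of motion $\xi$ and $\eta$, the radial equation is $\rho^4(dr/d\lambda)^2=\Re$, where
$$\Re=(r^2+a^2-a\xi)^2-\Delta\,[\eta+(\xi-a)^2].$$
A distant observer assigns it the coordinates $\alpha=-\xi\csc i$ and $\beta^2=\eta+a^2\cos^2i-\xi^2\cot^2i$. With
$$s=a\sin i,\qquad c=a\cos i,\qquad X=\alpha+s,$$
we obtain
$$\Re=(r^2+c^2+sX)^2-(X^2+\beta^2)\,\Delta .$$

## 3 Effective potential and a family of discs

The effective potential is $-\Re$. The shadow $\mathcal S$, including its contour, is the set of $(\alpha,\beta)$ for which $\Re\ge0$ at all $r\ge r_+$. Define
$$F=G-c^2p,\qquad \tau=\frac2{1-p},\qquad N=\tau\sqrt F .$$
The horizon condition reads $s^2\le F(1)$. Since $\partial_pF=-(r^2+c^2)\le-M^2$,
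$$F\ge s^2+2M^2/\tau .\tag{3.1}$$

Put $z=r^2$ and fix $p\in(0,1)$. Let $\Re_p(z)$ be $\Re$ with $\Delta$ replaced by its tangent line $\Delta_p=(1-p)z+a^2-G(p)$. Completing the square gives
$$\min_{z\in\mathbb R}\Re_p=\frac{X^2+\beta^2}{\tau^2}\,\big[N^2-(X-s\tau)^2-\beta^2\big].$$

If the bracket is nonnegative for every $p$, then $\Re\ge0$ outside the horizon, because $\Re=\Re_p$ at the point of tangency.

Conversely, suppose that $\Re\ge0$ outside the horizon. For $z\ge r_+^2$, convexity of $\Delta$ gives $\Re_p\ge\Re\ge0$. For $z\le r_+^2$ we have $\Delta_p\le0$, so again $\Re_p\ge0$. The bracket is thus nonnegative. At $X=\beta=0$ this follows instead from (3.1).

We conclude that the shadow is an intersection of discs:
$$\mathcal S=\bigcap_{\tau>2}\big\{(X-s\tau)^2+\beta^2\le N(\tau)^2\big\}.\tag{3.2}$$
In particular, it is convex. The centres depend only on $s$, while the radii depend only on $M$, $c$ and $\vartheta$.

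Now let us study the radii. We have
$$\partial_\tau N^2=\tau W,\qquad W=2F+(1-p)\partial_pF=Mr(3m-k)-r^2-c^2(1+p),$$
$$\partial_\tau^2N^2=2F+2(1-p)\partial_pF+(1-p)^2\partial_p^2F .$$
The $p$-derivative of the last expression is $(1-p)^2\partial_p^3F$. This is negative, because $\partial_p^2F=2r^3/(MA)$ increases with $r$. Indeed,
$$3A-rA'=3(m-k)+(j^2-5j+2)k>0\qquad(j\ge j_*).$$
Therefore
$$\partial_\tau^2N^2>2F(1)\ge2s^2 .\tag{3.3}$$

The radius $N$ diverges at both ends of its range, so it has a single minimum. We mark values at this minimum by the subscript $t$. Then $W>0$ for $r_0\le r<r_t$, except that $W(r_0)=0$ if $F(1)=0$, and $W<0$ for $r>r_t$.

Set $\omega=\tau-\tau_t$ and $\chi=X-s\tau_t$. The shadow is then
$$\beta^2\le Y(\chi)=\inf_\omega\big[N^2-(\chi-s\omega)^2\big].\tag{3.4}$$
By (3.3), the bracket is strictly convex in $\omega$. Its slope at $\omega=0$ is $2s\chi$. This has three consequences.

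* The top of the shadow is at $\chi=0$, with height $\beta_t=N_t$.
* For $s\chi\ne0$, only discs with $\omega\chi<0$ matter. The infimum is attained if $\chi>0$ or if the black hole is subextremal.
* For $s>0$, the right point is at $\chi=d_r=\min_\omega(N+s\omega)$, with $0<d_r<\beta_t$. At a stationary point $\partial_\tau N=-s$, so (3.3) gives $\partial_\tau^2N>0$. The minimizer $p_r<p_t$ is thus unique and nondegenerate. For $0<\chi<d_r$, the minimizer in (3.4) lies between $p_r$ and $p_t$.

Finally, consider a deformation, denoted by a dot, for which $(N^2)^{\displaystyle\cdot}=-\tau^2W\mathcal H(p)$ at fixed $\tau$. Since $\partial_\tau N^2=\tau W$, a disc of fixed radius moves according to $\dot\tau=\tau\mathcal H$. Differentiating the stationarity condition gives the same law for $\tau_t$. Using $\tau-\tau_t=\tau(p-p_t)/(1-p_t)$, we find at fixed radius
$$\frac{\dot\omega}{\omega}=\mathcal H_t+(1-p_t)\,\frac{\mathcal H(p)-\mathcal H_t}{p-p_t}.\tag{3.5}$$

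We shall need the functions
$$H=\frac{p\,(f-f_t)}{W},\qquad S=\frac{H-H_t}{p-p_t},\qquad J=\frac{p-p_tF/F_t}{W},$$
which are smooth across $p_t$. The Appendix proves the following whenever $\vartheta>0$ and $0\le c^2<G(1)$.

* **(I)** $p_t<0.44$.
* **(II)** $H$ and $S$ are positive on $(0,1]$. If $p_1<p_t$ and $p_1<p_2\le1$, then $S(p_1)<S(p_2)$.
* **(III)** $J_t>0$ and $(J-J_t)(p-p_t)\ge0$.

## 4 Black hole shadow

### 4.1 Nonrotating case

For $a=0$, and more generally for $s=0$, the discs are concentric. The shadow is a disc of radius $N_t$. By (2.3), this radius decreases strictly with $\vartheta$, and it also decreases strictly with $c^2$. The image supplies only one number, so the parameters cannot all be recovered. From now on we take $s>0$.

### 4.2 Rotating case

Measure horizontal distances from the top point. Let $d_r$ and $d_l$ be the distances to the right and left points. Let $d_h$ be the distance to the left edge at height $\beta_t/2$. The observables of Refs. [5, 6] are
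$$R_s=\frac{d_r^2+\beta_t^2}{2d_r},\qquad \delta_s=2-\frac{d_l+d_r}{R_s},\qquad \epsilon=1-\frac{\sqrt{(d_h+d_r-R_s)^2+\beta_t^2/4}}{R_s}.$$
As in Ref. [7], $\epsilon$ is shifted so that it vanishes for a circle. Since $d_r<\beta_t$, the pairs $(R_s,\beta_t)$ and $(d_r,\beta_t)$ determine each other, and $R_s>\beta_t$.

To follow $\epsilon$, we need the inequality
$$d_h+d_r>R_s.\tag{4.1}$$
Put $q=\beta_t/(2\tau)$, so that $F\ge4q^2$. We claim that $F\ge s^2+q^2$. This is immediate if $3q^2\ge s^2$. Otherwise $q<M/\sqrt3$, and $\beta_t\le N(3)\le3\sqrt3M$ gives $q^2<2M^2/\tau$, so (3.1) applies.

The claim says that the point $X=0$, $\beta=\beta_t/2$ lies in every disc. Hence $d_h\ge s\tau_t$ and $s\tau_t\le\beta_t$. Also $\beta_t-d_r\le s(\tau_t-2)=s\tau_tp_t$. By (I), which extends to Kerr by continuity, $d_r>\beta_t/2$ and
$$R_s-d_r=\frac{(\beta_t-d_r)(\beta_t+d_r)}{2d_r}<\tfrac34s\tau_t .$$
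This proves (4.1).

**Known spin and inclination.** Let a dot denote $d/d\ln\vartheta$, and keep $M$, $a$ and $i$ fixed. By (2.3), every disc shrinks strictly about its centre. Of two black holes, the one with smaller $\vartheta$ is subextremal, so its infimum in (3.4) is attained. Its shadow therefore contains the other in its interior.

Now rescale each shadow by $1/\beta_t$. At fixed $\tau$,
$$\Big(\frac{N^2}{\beta_t^2}\Big)^{\displaystyle\cdot}=-\frac{\tau^2}{\beta_t^2}\Big(pf-\frac{p_tf_t}{F_t}F\Big)=-\frac{\tau^2W}{\beta_t^2}\,(H+f_tJ).$$
Thus (3.5) holds at fixed $N/\beta_t$, with $\mathcal H=H+f_tJ$. Its right side is positive by (II) and (III).

Since $\beta_t$ decreases, the offset $s|\omega|/\beta_t$ of each rescaled disc increases strictly. By (3.4), the rescaled shadow shrinks strictly on both sides of its top. So $d_l/\beta_t$, $d_h/\beta_t$ and $d_r/\beta_t$ decrease, while $R_s/\beta_t$ increases. Together with (4.1), this gives our first result.

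> **Result 1.** At fixed $M$, $a$ and $i$, the shadow shrinks strictly as $\vartheta$ increases from zero to its extremal value. If $a\sin i>0$, both $\delta_s$ and $\epsilon$ increase strictly.

**Unknown spin and inclination.** At fixed $M$ and $\vartheta$, the height $\beta_t$ decreases strictly with $c^2$. At fixed $c^2$, the distance $d_r$ decreases strictly with $s$. Hence at most one pair $(a,i)$ produces a given $(R_s,\beta_t)$.

Start from any black hole with $\vartheta=\vartheta_2>0$ and $s>0$, which may be extremal. We lower $\vartheta$ and adjust $c$ and $s$ so that $\beta_t$ and $d_r$ stay fixed.

First, let $c^2$ solve $(c^2)^{\displaystyle\cdot}=-f_t$. Then
$$\dot F=-p(f-f_t)=-WH,$$
so $\beta_t$ is constant and (3.5) holds with $\mathcal H=H$. Since $W(1)=2F(1)$, we also have $\dot F(1)=-2F(1)H(1)<0$. As $\vartheta$ is lowered, both $c^2$ and $F(1)$ therefore grow, and they are bounded by $M^2$. The solution exists on all of $(0,\vartheta_2]$, and (I)–(III) apply along it.

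Next, choose $s$ so that $\min_{\omega<0}(N+s\omega)=d_r$. This has exactly one solution, since the minimum falls strictly from $\beta_t$ to $-\infty$ as $s$ grows. The solution is smooth near any point where $s^2\le F(1)$, because the minimizer is then nondegenerate.

Differentiating this condition shows that $s\omega$ is stationary at fixed radius when $p=p_r$. By (3.5),
$$\dot s/s=-H_t-(1-p_t)S(p_r).$$
It follows that
$$\frac{d}{d\ln\vartheta}\ln\frac{s^2}{F(1)}=2(1-p_t)\big[S(1)-S(p_r)\big]>0,\tag{4.2}$$
and, for every disc of fixed radius,
$$\frac{d}{d\ln\vartheta}\ln|s\omega|=(1-p_t)\big[S(p)-S(p_r)\big].\tag{4.3}$$

Equation (4.2) shows that $s^2<F(1)$ for all $\vartheta<\vartheta_2$. The whole curve thus consists of black holes, and they are subextremal below $\vartheta_2$. By (II), the right side of (4.3) is positive whenever $p>p_r$.

On the left half, $\chi<0$, all relevant discs have $p>p_t$. Each of them moves strictly to the right as $\vartheta$ grows. Take two values of $\vartheta$, and evaluate (3.4) at the radius that minimizes it for the smaller one. This shows that $Y(\chi)$ decreases strictly.

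On the right half, $0<\chi<d_r$, the minimizer has $p_r<p<p_t$ and $\omega<0$. Hence
$$\dot Y=2(\chi-s\omega)\,(s\omega)^{\displaystyle\cdot}<0 .$$

As $\vartheta\to0$, the monotone quantity $c^2$ converges, and the convex functions $N^2$ converge locally uniformly to those of Kerr. So $s$ and $Y$ converge as well. By (4.2), the limit is a subextremal Kerr black hole, and strict monotonicity extends to it. We have proved the main result.

> **Result 2.** Fix $M$ and a black hole with $\vartheta_2>0$ and $a\sin i>0$. For every $\vartheta\in[0,\vartheta_2]$, exactly one pair $(a,i)$ gives a black hole with the same $R_s$ and $\beta_t$. Translate these shadows so that their top points coincide. Then each shadow contains all those with larger $\vartheta$, and two different contours meet only at the top, bottom and right points.

Along this family, $\delta_s$ and $\epsilon$ increase strictly with $\vartheta$, and the area decreases strictly. Any two black holes with the same $M$, $R_s$ and $\beta_t$ belong to the family generated by the one with larger $\vartheta$. This yields the following.

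> **Result 3.** At known $M$, the triple $(R_s,\beta_t,\delta_s)$ of a noncircular shadow determines $(a,i,\vartheta)$ uniquely among all black holes with $\vartheta\ge0$, including extremal ones. The same holds with $\epsilon$ or the area in place of $\delta_s$. The pair $(R_s,\beta_t)$ alone is always fitted by exactly one Kerr black hole, and $\vartheta>0$ if and only if $\delta_s$ exceeds the distortion of that Kerr shadow.

**Unknown mass.** An unknown distance rescales all lengths and adds a fourth parameter. In this case an arc of the contour suffices. Suppose that two contours with $s>0$, drawn on a common axis with the same orientation, share an arc that is not a vertical segment.

The normal at a point of the arc meets the axis at the centre $\zeta$ of the minimizing disc, and its length is $N$. The two functions $N^2(\zeta)$ therefore agree on an interval. By analyticity they agree everywhere, and they diverge at the same endpoint $\zeta_0$.

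Put $v=\tau-2=(\zeta-\zeta_0)/s$. Since $G-M^2/p$ is exponentially small as $p\to0$,
$$N^2=\frac{8M^2}{v}+12M^2+(6M^2-2c^2)\,v+O(v^2).$$
The constant term fixes $M$, the pole then fixes $s$, and the linear term fixes $c$. Finally, $G$ fixes $\vartheta$ by (2.3). This is an analogue of Hioki's arc theorem [13] for the Gaussian model. Here the scale is unknown, but the axis is given.

## 5 Discussion

In this paper, we have written the shadow as an intersection of discs and followed the discs as the noncommutative parameter changes. For Kerr seen edge-on, a related geometric description is known: the contour is the convex hull of a Cartesian oval [15]. Formula (3.2) holds at every inclination and uses little beyond the convexity of $\Delta$ in $r^2$. The Gaussian profile enters through (3.3) and (I)–(III).

Result 1 proves the trends of Ref. [7] for all parameters, with size understood as inclusion of shadows. Result 2 shows that the extra distortion survives after the spin and inclination have been refitted. Result 3 turns this into a test against Kerr that uses only the four extreme points.

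These results have limits. Result 3 assumes that the mass-to-distance ratio is known. It uses $\beta_t$ in place of one of the two distortions, and we have not decided whether the particular triple $(R_s,\delta_s,\epsilon)$ proposed in Ref. [7] is also injective. All statements concern exact contours. The effect is exponentially small when $\vartheta\ll M^2$, and no claim is made about its detectability with present instruments.

## Appendix: Proof of (I)–(III)

We choose units with $2\sqrt\vartheta=1$. Then $j=2r^2$, $m=\operatorname{erf}r-k/j$ and $r_0>1.51$, and (2.2) gives $M>0.95$. Put
$$\sigma=\frac ku,\qquad g_0=3(1-m)+k=3-3u+4k .$$
By (2.1), $\sigma$ is decreasing and $\sigma\le1/2$ for $r\ge r_0$. The same series shows that $1/f=(1+m/k)/r^2$ is convex in $r$. We use the following rounded values of these explicit functions.

| $r$ | $k$ | $u$ | $f$ |
|---|---|---|---|
| 1.51 | 0.79466 | 1.58768 | 1.14123 |
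| 1.9 | 0.41874 | 1.35353 | 1.11682 |
| 2 | 0.33067 | 1.28466 | 1.02960 |
| 2.35 | 0.11703 | 1.10555 | 0.58460 |
| 2.5 | 0.06807 | 1.06222 | 0.40053 |
| $\sqrt7$ | 0.03811 | 1.03521 | 0.25772 |
| $\sqrt8$ | 0.01713 | 1.01600 | 0.13488 |

Direct differentiation gives $(-r)^nu^{(n)}=U_nk$ and $(-r)^n(r^2k)^{(n)}=D_nr^2k$, where
$$U_1=j-4,\qquad U_2=j^2-8j+8,\qquad U_3=j^3-13j^2+32j-8,$$
$$D_1=j-5,\qquad D_2=j^2-11j+20,\qquad D_3=j^3-18j^2+75j-60 .$$
We also have $rA'=-U_2k$ and $g_0'=-2rk$.

**Step 1. Position of the top.** The function $\sup_{r>0}(2Mrm-r^2)$ bounds $c^2$. It is convex in $M$, vanishes at $M=0.95$ by (2.2), and is at most $M^2$.

If $M\le1.2$, it follows that $c^2\le5.76(M-0.95)$. Since $W=Mr(3-g_0)-r^2-c^2(1+Mu/r)$,
$$W(\sqrt8)\ge8.427M-8-8.25\,(M-0.95)>0 .$$
If $M\ge1.2$, then $2.36M>\sqrt8$, and
$$W(2.36M)/M^2\ge2.36\times2.979-2.36^2-1.431>0 .$$
In both cases $r_t>\sqrt8$ and $r_t>2.35M$. This is immediate if the test radius lies below $r_0$. Hence $p_t<1.016/2.35<0.44$, which is (I).

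**Step 2. The function $1/r$ is convex in $w=1/p$.** We have $d(1/r)/dw=-Mu^2/(r^2A)$, so we must show that $r^2A/u^2$ increases. With $\nu=U_1\sigma$, this means $2(1+\nu)^2\ge U_2\sigma$, or equivalently
$$2+2\nu^2\ge(j^2-12j+24)\,\sigma .$$

For $4\le j\le12.8$, the first form follows from $U_2\le8U_1$.

For $j\ge12.8$, use $\sigma\le k$. The function $(j^2-12j+24)k$ is log-concave in $j$. At $j=13$ it equals $2.080$ and has logarithmic slope $-0.006$. It is therefore below $2.1$ throughout, and for $j\ge14$ it is at most $52\,k(\sqrt7)<2$. On $12.8\le j\le14$ we have $\nu\ge8.8\,\sigma(\sqrt7)>0.32$, so $2+2\nu^2>2.2$.

**Step 3. Derivatives of $f$.** Let $\Phi_n=(-r)^nf^{(n)}/f$. Leibniz's rule for $uf=r^2k$ gives
$$\Phi_1=D_1-\sigma U_1,\qquad \Phi_2=D_2-\sigma(2U_1\Phi_1+U_2),\qquad \Phi_3=D_3-\sigma(3U_1\Phi_2+3U_2\Phi_1+U_3).$$

For $r\ge2.35$ we have $\sigma<1/8$. Hence $0<\Phi_1\le D_1$ and $0<(5j^2-62j+112)/8\le\Phi_2\le D_2$. It follows that
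$$\Phi_3\ge D_3-\sigma\,(7j^3-97j^2+368j-368).$$

For $j\ge14$ we have $\sigma<1/27$, so
$$27\Phi_3\ge20j^3-389j^2+1657j-1252>0.$$
For $j\ge16$ we have $\sigma<1/50$ and $r\le j/5$, so
$$50(\Phi_3-r\Phi_2)\ge33j^3-693j^2+3182j-2632>0.$$
Each cubic is positive at the left end of its range and increasing on it. In summary,
$$f'<0<f''\ \ (r\ge2.35),\qquad f'''<0\ \ (r\ge\sqrt7),\qquad -f'''>f''\ \ (r\ge\sqrt8).\tag{A.1}$$

**Step 4. Derivatives of $V=W/r$.** We can write
$$V=3M-r-g,\qquad g=Mg_0+\frac{c^2}{r}+c^2M\,\frac{u}{r^2},\qquad g'<0 .$$
Each of $g_0$, $1/r$ and $u/r^2$ has the following property. Its second derivative is positive, decreases for $r\ge\sqrt7$, and on $[r_0,r_t]$ is smallest at $r_t$.

This is clear for $1/r$.

The function $g_0''=2(j-4)k$ is log-concave in $j$ and decreases for $j\ge8$. Moreover, $g_0''(1.51)=0.89$ exceeds $g_0''(\sqrt8)=0.41$.

For the third function,
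$$\Big(\frac u{r^2}\Big)''=\frac{6u+(j^2-4j-8)k}{r^4},\qquad \Big(\frac u{r^2}\Big)'''=-\frac{24u+(j^3-7j^2+2j-32)k}{r^5}.$$
For $j\ge6.5$ the cubic exceeds $-41$, so the third derivative is negative. For $j\le6.5$ the second derivative is at least $2/r^4>0.18$, whereas at $\sqrt8$ it is below $0.15$.

**Step 5. Convexity of $H$ for $r\ge\sqrt7$.** Put $y=r_t-r$ and
$$K=\frac{rH}{p}=\frac{(f-f_t)/y}{V/y}.$$
The numerator is the mean of $-f'$ between $r$ and $r_t$. By (A.1), it is positive, decreasing and strictly convex in $r$. The denominator is positive and is the mean of $1+g'$. By Step 4, it is increasing and concave.

So $K$ is positive, decreasing and strictly convex in $r$. Therefore $K/r$ is an increasing, strictly convex function of $1/r$. By Step 2, it is strictly convex in $w=1/p$. Hence $H=p\,(K/r)$ is positive, increasing and strictly convex in $p$ on this range, which contains $(0,p_t]$.

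To finish (II), it remains to show that $H$ lies strictly above its tangent at $p_t$ when $r_0\le r\le\sqrt7$.

**Step 6. Reduction to one variable.** Write
$$f_n=(-1)^nf^{(n)}(r_t),\qquad V_1=1+g'(r_t)\in(0,1),\qquad d=\frac{f_2}{2f_1},\qquad b=\frac{g''(r_t)}{2V_1}.$$
The tangent to $K$ at $r_t$ is $K_t[1+(d+b)y]$, with $K_t=f_1/V_1$.

Suppose that $K$ lies strictly above this tangent. Then
$$\frac Kr>K_t\Big[\frac{1+(d+b)r_t}{r}-(d+b)\Big].$$
The right side is convex in $w$ by Step 2, and it touches $K/r$ at $r_t$. So $K/r$ lies above its tangent in $w$. Multiplying by $p$ gives the required inequality for $H$.

Let $\mathcal R_{r_1}[g]$ denote $g$ minus its quadratic Taylor polynomial at $r_1$. Then
$$V=V_1\,(y-by^2-\Gamma),\qquad \Gamma=\mathcal R_{r_t}[g]/V_1 .$$
By Step 4, each term of $g$ has a nonnegative remainder for $r\le r_t$. Also, $\mathcal R_{r_1}[g_0]$ increases with $r_1\ge\sqrt8$, because $g_0'''<0$ there. Hence
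$$\Gamma\ge0.95\,\mathcal R_{\sqrt8}[g_0]\ge0 .$$
Expanding the product shows that
$$[1+(d+b)y]\,(y-by^2-\Gamma)\le(1+dy)(y-\Gamma).$$
It is therefore enough to prove
$$f(r)>f_t+\big(f_1+\tfrac12f_2y\big)(y-\Gamma).\tag{A.2}$$

Put $x=\sqrt8-r$, so that $x<1.32$. We claim that $\Gamma\ge\Gamma_*$, where $\Gamma_*=0.32x^3$ for $r\le2.35$ and $\Gamma_*=0$ otherwise.

At $\sqrt8$ we have $(g_0,g_0',g_0'')=(0.02053,\,-0.09690,\,0.41113)$. The ratio $0.95\,\mathcal R_{\sqrt8}[g_0]/x^3$ is then $0.326$ at $r=2.35$ and $0.377$ at $r=1.51$. So the difference $0.95\,\mathcal R_{\sqrt8}[g_0]-0.32x^3$ is positive at both radii.

This difference has a triple zero at $x=0$. If it were nonpositive between the two radii, three applications of the mean value theorem would give its third $x$-derivative the sign pattern $+,-,+$. That is impossible, because $-g_0'''\propto j(j^2-9j+12)e^{-j/2}$ first rises and then falls on $j>4$. Indeed, its turning points solve $j^3-15j^2+48j-24=0$, which has one root above $4$. The claim follows.

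Replace $\Gamma$ by $\Gamma_*$ in (A.2). The $r_t$-derivative of the right side is then
$$\tfrac12\big[f_2\Gamma_*-f_3\,y(y-\Gamma_*)\big].$$
This is negative, since $f_3>f_2$ by (A.1) and $y(y-\Gamma_*)\ge x(x-\Gamma_*)>\Gamma_*$. The worst case is thus $r_t=\sqrt8$, where $f_1=0.51493$ and $f_2=1.57373$. We are left with the single inequality
$$f(r)>P:=0.1349+(0.515+0.787x)(x-\Gamma_*),\qquad 1.51\le r\le\sqrt7 .\tag{A.3}$$

**Step 7. Proof of (A.3).** For $r>2.35$, the function $P$ is a convex quadratic and $f$ lies above its own tangents. It suffices to compare endpoint values.

| Interval | Tangent to $f$ at | Slope | Tangent at endpoints | Quadratic at endpoints |
|---|---|---|---|---|
| $[2.35,\,2.57]$ | $2.5$ | $-1.1143$ | 0.5677, 0.3225 | 0.5614, 0.3205 |
| $[2.57,\,\sqrt7]$ | $\sqrt7$ | $-0.8408$ | 0.3214, 0.2577 | 0.3205, 0.2552 |

For $r\le2.35$,
$$P=0.1349+0.515x+0.787x^2-0.1648x^3-0.25184x^4 .$$
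For $x\ge0$, this quartic has its greatest slope, $1.065$, at $x\approx0.576$. Its greatest value is $1.080$, at $x\approx1.19$. It equals $0.5302$ at $r=2.35$. Hence $P<1.09$ and $P\le0.531+1.07\ell$, where $\ell=2.35-r$. We now use the convexity of $1/f$.

* On $[2,2.35]$, we have $1/f\le1.711-2.11\ell$. So $P/f\le(0.531+1.07\ell)(1.711-2.11\ell)<0.97$.
* On $[1.9,2]$, we have $f\ge1.029$ and $P\le1.013$.
* On $[1.51,1.9]$, we have $f\ge1.116>P$.

This proves (A.3), and with it (II).

**Step 8. Proof of (III).** The numerator of $J$ is
$$p-\frac{p_tF}{F_t}=\int_r^{r_t}MA(\bar r)\Big[\frac{1+c^2p_t/F_t}{\bar r^{2}}+\frac{p_t}{F_t}\Big]d\bar r .$$
On $j>4$, the function $A$ first rises and then falls, with its maximum at $j<7$. Also $A(1.51)>1.58$, while $A(\sqrt8)=1.22$.

The positive integrand is therefore at least its value at $r_t$ when $\bar r<r_t$, and at most that value when $\bar r>r_t$. The same holds for its mean over the range of integration. Now $J$ is this mean divided by $W/y=r\,(V/y)$, which is positive and increasing in $r$ by Step 4. This proves (III).
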